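\documentclass[a4paper]{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Sh}{\mathrm{Lip}_1}
\DeclareMathOperator{\conv}{conv}

\title{A short proof that typical short maps are isometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kirchheim, Spadaro and Sz\'ekelyhidi proved that maps preserving the length of all rectifiable curves are typical among equidimensional $1$-Lipschitz maps: in an extension problem, in a restriction problem, and on Riemannian manifolds. We give a short, self-contained proof of the three statements. The isometric maps needed for density come from a single variational inequality on a simplex, which also proves Brehm's extension theorem without induction.
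\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The theorem of Nash \cite{Nash} and Kuiper \cite{Kuiper} provides an abundance of $C^1$ isometric immersions as soon as the codimension is positive. In codimension zero a comparable abundance appears only if maps are allowed to fold. The appropriate notion is that of Gromov \cite[\S 2.4.10]{Gromov}: a Lipschitz map $F$ is \emph{isometric} if
\[
\ell(F\circ\gamma)=\ell(\gamma)\qquad\text{for all rectifiable curves }\gamma,
\]
where $\ell$ denotes length. Every curve has to be controlled, including those lying in a null set, so this is more than asking that $DF$ be orthogonal almost everywhere.

Gromov showed that strictly short maps are uniform limits of isometric ones \cite[\S 2.4.11]{Gromov}. Kirchheim, Spadaro and Sz\'ekelyhidi \cite{KSS} went further and proved that isometric maps are typical, in the sense of Baire, among short (that is, $1$-Lipschitz) maps. Their three theorems are recalled in \S\ref{s.results}.

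The main difficulty is density. In \cite{KSS} it is obtained by mollifying, interpolating on a transversal triangulation, laminating each simplex, and estimating lengths with a calibration. As is noted there, in Euclidean space one may appeal instead to the following result.

\begin{theorem}[Brehm \cite{Brehm}]\label{t.brehm}
Every short map from a finite subset of $\R^n$ to $\R^n$ is the restriction of a piecewise affine isometric map $\R^n\to\R^n$.
\end{theorem}

This moves the work into Brehm's theorem. Its usual proof adds one point at a time: one removes a star-shaped region, shows that its boundary is polyhedral, and refills it with cones, treating separately the part which the cones miss. See \cite{PY} for an exposition in the plane, and also \cite{AT}.

\medskip

The main contribution of this note is a construction which replaces both arguments. To send the points $a_i$ to the points $b_i$ we take
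\[
G(x)=x+\sum_i\lambda_i(x)\,(b_i-a_i),
\]
where the probability vector $\lambda(x)$ solves an affine variational inequality. One identity, \eqref{e.key} below, shows that $G$ is well defined, that it is short, and that it preserves the distance between any two points at which $\lambda$ has the same support. There are finitely many supports, so Theorem~\ref{t.brehm} follows.

The passage from density to the three theorems is shortened as well. For extensions we work near one point at a time and glue only once; the theory of locally strictly short extensions in \cite[Proposition 2.1 and \S 4]{KSS} is not needed. The restriction theorem becomes a purely topological statement, independent of the extension theorem and free of estimates on curves. Beyond elementary analysis, we use only the theorems of Baire, Arzel\`a--Ascoli, Brouwer and Kirszbraun.

\medskip

Several ingredients are borrowed. The variables $a_i+b_i$ and $b_i-a_i$ of \S\ref{s.density} come from Minty's correspondence between short and monotone maps \cite{Minty62}. Looking for an extension in the convex hull of the given values goes back to Debrunner and Flor \cite{DF} (see also \cite{Minty70}), and the fixed point argument is the standard one for the variational inequalities of Hartman and Stampacchia \cite{HS}. The skew-symmetric matrix is in the spirit of Krauss's representation of monotone operators by skew-symmetric saddle functions \cite{Krauss}. Short interpolation of finite data has also been studied recently for neural networks \cite{Goujon,MFS}. What appears to be new is the observation that a skew-symmetric term makes the extension piecewise distance preserving. The Baire framework, based on the semicontinuity of length, and the iteration in \S\ref{s.manifold} are streamlined from \cite{KSS}. The sources of the other auxiliary arguments are given where they occur. Our construction depends on the quadratic nature of the problem, whereas the method of \cite{KSS} was designed with more general differential inclusions in mind.

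\section{Statement of the main results}\label{s.results}

For a metric space $X$, let $\Sh(X)$ be the set of short maps $X\to\R^n$. Unless we say otherwise it carries the topology of uniform convergence on all of $X$, given by the complete metric $\min\{1,\sup_X|F-G|\}$. A property is \emph{typical} if it holds on a residual set. A map is \emph{isometric on $S$} if it preserves the length of every rectifiable curve contained in $S$.

Throughout, $K\subset\R^n$ is a nonempty compact set. For $f\in\Sh(K)$ put
\[
C(f,K):=\bigcup\big\{\conv H:\ H\subset K,\ f|_H\text{ preserves distances}\big\}.
\]
Recall that $f|_H$ preserves distances exactly when it is the restriction of a rigid motion. Every short extension of $f$ agrees with that motion on $\conv H$, so there is no freedom on $C(f,K)$. The following are Theorems 2.2, 2.3 and 2.4 of \cite{KSS}.

\begin{theorem}[Typical extension]\label{t.extension}
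For every $f\in\Sh(K)$, the maps which are isometric on $\R^n\setminus C(f,K)$ form a residual subset of
\[
X_f:=\{F\in\Sh(\R^n):\ F|_K=f\}.
\]
\end{theorem}

\begin{theorem}[Typical restriction]\label{t.restriction}
The restrictions to $K$ of isometric maps $\R^n\to\R^n$ form a residual subset of $\Sh(K)$.
\end{theorem}

\begin{theorem}[Typical isometries]\label{t.manifold}
If $M$ is a connected smooth $n$-manifold, possibly with boundary, carrying a continuous Riemannian metric, then the isometric maps $M\to\R^n$ form a residual subset of $\Sh(M)$.
\end{theorem}

\section{Approximate isometric maps}\label{s.approx}

Let $M$ be as in Theorem~\ref{t.manifold}, with metric $g$ and distance $d$; this includes $M=\R^n$. Rectifiable curves will always have a Lipschitz parametrization. The length $\ell(\gamma)=\int|\gamma'|_g$ is then also the supremum of the sums $\sum_j d(\gamma(t_{j-1}),\gamma(t_j))$ over all partitions.

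Write $\cI(S)$ for the set of $F\in\Sh(M)$ which are isometric on $S$. Cutting a curve into finitely many small arcs, we see that
\begin{equation}\label{e.local}
\bigcap_i\cI(S_i)\subset\cI(\Omega)\qquad\text{if the interiors of the sets $S_i$ cover }\Omega.
\end{equation}

\begin{definition}
For $S\subset M$ compact and $\eps>0$, let $\cI_\eps(S)$ be the set of $F\in\Sh(M)$ such that
\[
\ell(F\circ\gamma)>d(\gamma(0),\gamma(1))-\eps\qquad\text{for all $1$-Lipschitz }\gamma:[0,1]\to S.
\]
\end{definition}

\begin{lemma}\label{l.open}
The set $\cI_\eps(S)$ is open for locally uniform convergence, hence also for uniform convergence. Moreover $\cI(S)=\bigcap_{k\ge1}\cI_{1/k}(S)$.
\end{lemma}

\begin{proof}
Suppose that $F_j\to F$ uniformly on $S$ and that the defining inequality fails for $F_j$ and $\gamma_j$. By Arzel\`a--Ascoli we may assume that $\gamma_j\to\gamma$ uniformly. Then $F_j\circ\gamma_j\to F\circ\gamma$ uniformly, and by lower semicontinuity of length the inequality fails for $F$ and $\gamma$. So the complement of $\cI_\eps(S)$ is closed.

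Clearly $\cI(S)\subset\cI_\eps(S)$. If $F$ lies in every $\cI_{1/k}(S)$, then $\ell(F\circ\gamma)\ge d(\gamma(0),\gamma(1))$ for all curves in $S$ of length at most $1$. Applying this to the arcs of finer and finer partitions of a rectifiable curve $\gamma$ in $S$ gives $\ell(F\circ\gamma)\ge\ell(\gamma)$. The opposite inequality holds because $F$ is short.
\end{proof}

\section{Short extensions}\label{s.short}

We use Kirszbraun's theorem \cite[2.10.43]{Federer}: a short map from a subset of $\R^m$ to $\R^n$ has a short extension to $\R^m$. We need two complements to it.

\subsection{Strictness}
The first is the equality case in the classical proof of that theorem; compare \cite{Schoenberg,Minty70}.

\begin{lemma}\label{l.strict}
If $f\in\Sh(K)$ and $x\notin C(f,K)$, there is $p\in\R^n$ such that $|p-f(y)|<|x-y|$ for all $y\in K$.
\end{lemma}

\begin{proof}
Put $\psi(p,y)=|p-f(y)|^2-|x-y|^2$. The function $\max_{y\in K}\psi(\cdot,y)$ is continuous and coercive. Let $m$ be its minimum, attained at $p$, and let $H=\{y\in K:\psi(p,y)=m\}$. We must show that $m<0$.

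First, $p\in\conv f(H)$. Otherwise there are a unit vector $\nu$ and $c>0$ such that $U=\{y\in K:\nu\cdot(f(y)-p)>c\}$ contains $H$. For $t>0$ we have $\psi(p+t\nu,\cdot)\le m-2ct+t^2$ on $U$, while $\psi(p,\cdot)<m$ on the compact set $K\setminus U$. Thus $\max_K\psi(p+t\nu,\cdot)<m$ for small $t>0$, a contradiction.

Write $p$ as a convex combination $\sum_i\alpha_if(y_i)$ with $y_i\in H$ and $\alpha_i>0$. Averaging the equations $\psi(p,y_i)=m$ and expanding the squares gives
\[
-m=\Big|x-\sum_i\alpha_iy_i\Big|^2+\frac12\sum_{i,j}\alpha_i\alpha_j\Big(|y_i-y_j|^2-|f(y_i)-f(y_j)|^2\Big).
\]
All terms on the right are nonnegative. If they all vanished, $x$ would belong to $C(f,K)$.
\end{proof}

\subsection{Stability}
Let $\rho:[0,\infty)\to[0,\infty)$ be $1$-Lipschitz with $\rho(0)=0$. The \emph{radial map with profile $\rho$} is given by $r\omega\mapsto\rho(r)\omega$ for $r\ge0$ and $|\omega|=1$. It is short, because $\rho(r)\le r$ and
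\[
|\rho(r)\omega-\rho(r')\omega'|^2=(\rho(r)-\rho(r'))^2+\rho(r)\rho(r')\,|\omega-\omega'|^2.
\]

The next lemma says that restriction to a compact set is an open map. This fact, and the idea of adding a dimension, are due to Kopeck\'a \cite{Kopecka1,Kopecka2}; see also \cite[\S 2]{Ciosmak}.

\begin{lemma}\label{l.stable}
Given a compact set $A\subset\R^n$ and $\eps>0$, there is $\delta>0$ with the following property. If $F\in\Sh(\R^n)$, $h\in\Sh(A)$ and $|h-F|\le\delta$ on $A$, then $h$ has an extension $\tilde h\in\Sh(\R^n)$ with $|\tilde h-F|\le2\eps$ on $\R^n$.
\end{lemma}

\begin{proof}
Choose $R$ with $A\subset\bar B_R(0)$, and let $\pi$ be the radial map with profile $r-\min\{\eps,(r-R)_+\}$. It is short, fixes $A$ pointwise, and moves no point by more than $\eps$. Hence the continuous function
\[
(x,a)\mapsto\sqrt{|x-a|^2+\eps^2}-|\pi(x)-a|
\]
is positive on $\R^n\times A$. It tends to $\eps$ as $|x|\to\infty$, uniformly in $a$: for $x=r\omega$ its two terms are $r-\omega\cdot a+O(1/r)$ and $r-\eps-\omega\cdot a+O(1/r)$. So its infimum $\delta$ is positive.

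Define $\Phi$ on $(A\times\{0\})\cup(\R^n\times\{\eps\})\subset\R^{n+1}$ by $\Phi(a,0)=h(a)$ and $\Phi(x,\eps)=F(\pi(x))$. It is short, since
\[
|F(\pi(x))-h(a)|\le|\pi(x)-a|+\delta\le|(x,\eps)-(a,0)|.
\]
Extend $\Phi$ to $\R^{n+1}$ by Kirszbraun's theorem and put $\tilde h=\Phi(\cdot,0)$. Both $\tilde h$ and $F$ are within $\eps$ of $F\circ\pi$.
\end{proof}

\section{Density}\label{s.density}

We now prove Theorem~\ref{t.brehm}, in the following form.

\begin{proposition}\label{p.finite}
Let $a_1,\dots,a_N,b_1,\dots,b_N\in\R^n$ satisfy $|b_i-b_j|\le|a_i-a_j|$ for all $i,j$. Then there are a short map $G:\R^n\to\R^n$ with $G(a_i)=b_i$ and a finite cover of $\R^n$ by closed convex polyhedra, on each of which $G$ preserves distances. In particular $G$ is isometric.
\end{proposition}

\begin{proof}
Put
\[
u_i=a_i+b_i,\qquad v_i=b_i-a_i,\qquad J_{ij}=\tfrac12\,(u_i+u_j)\cdot(v_j-v_i).
\]
The matrix $J$ is skew-symmetric. Let $\Delta\subset\R^N$ be the simplex of probability vectors. To $x\in\R^n$ and $\lambda\in\Delta$ we associate $y\in\R^n$ and $w\in\R^N$, both affine in $(x,\lambda)$, by
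\[
y=x+\sum_i\lambda_iv_i,\qquad w_i=v_i\cdot(x+y)+(J\lambda)_i.
\]
Let $y',w'$ be associated with a second pair $(x',\lambda')$. As $J$ is skew-symmetric,
\[
(\lambda-\lambda')\cdot(w-w')=\big((y-y')-(x-x')\big)\cdot\big((y-y')+(x-x')\big),
\]
that is,
\begin{equation}\label{e.key}
|x-x'|^2-|y-y'|^2=(\lambda'-\lambda)\cdot w+(\lambda-\lambda')\cdot w'.
\end{equation}

\medskip
\noindent{\bf Step 1: the map.}
Call $\lambda$ an \emph{equilibrium at $x$} if
\[
(\mu-\lambda)\cdot w\ge0\qquad\text{for all }\mu\in\Delta,
\]
or equivalently, if $\lambda$ is supported on indices $i$ at which $w_i$ is minimal. The condition says that $\lambda$ is the point of $\Delta$ nearest to $\lambda-w$. That nearest point depends continuously on $\lambda$, so by Brouwer's fixed point theorem there is an equilibrium at every $x$.

For two equilibria both terms on the right of \eqref{e.key} are nonnegative, and so $|y-y'|\le|x-x'|$. Hence $G(x):=y$ does not depend on the equilibrium chosen at $x$, and $G$ is short.

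\medskip
\noindent{\bf Step 2: interpolation.}
For $x=a_j$ and $\lambda=e_j$ we have $y=b_j$ and $x+y=u_j$, whence
\begin{align*}
w_i-w_j&=(v_i-v_j)\cdot u_j+J_{ij}=-\tfrac12\,(v_i-v_j)\cdot(u_i-u_j)\\
&=\tfrac12\big(|a_i-a_j|^2-|b_i-b_j|^2\big)\ge0.
\end{align*}
Thus $e_j$ is an equilibrium at $a_j$, and $G(a_j)=b_j$.

\medskip
\noindent{\bf Step 3: the pieces.}
For $\emptyset\ne I\subset\{1,\dots,N\}$, let $P_I$ be the set of $x$ for which some $\lambda\in\Delta$ supported in $I$ gives $w_i\le w_k$ for all $i\in I$ and all $k$. Any such $\lambda$ is an equilibrium. The set $P_I$ is the projection of a closed convex polyhedron, hence is one itself, and these sets cover $\R^n$ by Step 1. For $x,x'\in P_I$, the corresponding $\lambda,\lambda'$ are probability vectors supported in $I$, and each of $w,w'$ is constant on $I$. So the right side of \eqref{e.key} vanishes, and $G$ preserves distances on $P_I$.

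Finally, let $\gamma$ be a Lipschitz curve, and let $\gamma$ and $G\circ\gamma$ be differentiable at $t$. There is a sequence $t_j\to t$, $t_j\ne t$, with all $\gamma(t_j)$ in a single $P_I$, which then contains $\gamma(t)$. Difference quotients along this sequence give $|(G\circ\gamma)'(t)|=|\gamma'(t)|$. Hence $G$ is isometric.
\end{proof}

\begin{corollary}\label{c.dense}
Every short map $h:A\to\R^n$ on a compact set $A\subset\R^n$ is the uniform limit on $A$ of isometric maps $\R^n\to\R^n$.
\end{corollary}

\begin{proof}
Let $G$ be an isometric map which agrees with $h$ on a finite $\delta$-net of $A$. Both maps are short, so $|G-h|\le2\delta$ on $A$.
\end{proof}

\section{Typical extensions}\label{s.extension}

\begin{proof}[Proof of Theorem~\ref{t.extension}]
Fix $x\notin C(f,K)$ and take $p$ from Lemma~\ref{l.strict}. Since $K$ is compact, there is a closed ball $B$ centred at $x$ such that
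\begin{equation}\label{e.room}
|p-f(y)|<|z-y|\qquad\text{for all }z\in B,\ y\in K.
\end{equation}
In particular $B\cap K=\emptyset$. The interiors of countably many such balls cover $\R^n\setminus C(f,K)$. By \eqref{e.local} and Lemma~\ref{l.open}, it therefore suffices to show that $\cI(B)\cap X_f$ is dense in $X_f$.

Let $F\in X_f$ and $\eps>0$, and take $\delta$ from Lemma~\ref{l.stable} for $A=K\cup B$. For small $t>0$, the short map $h=(1-t)F+tp$ satisfies
\begin{equation}\label{e.slack}
|h(z)-F(z)|<\delta,\qquad |h(z)-f(y)|<|z-y|\qquad\text{for all }z\in B,\ y\in K.
\end{equation}
The second inequality follows from \eqref{e.room} and $|F(z)-f(y)|\le|z-y|$. By compactness, \eqref{e.slack} persists under small uniform perturbations of $h$ on $B$. So by Corollary~\ref{c.dense} it holds with an isometric map $G$ in place of $h$.

The map equal to $f$ on $K$ and to $G$ on $B$ is then short, and within $\delta$ of $F$ on $A$. Lemma~\ref{l.stable} extends it to an element of $\cI(B)\cap X_f$ within $2\eps$ of $F$ on $\R^n$.
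\end{proof}

\section{Generic restrictions}\label{s.restriction}

The proof is the usual Kuratowski--Ulam argument, with the restriction map playing the part of a projection.

\begin{proof}[Proof of Theorem~\ref{t.restriction}]
Let $Z$ be $\Sh(\R^n)$ with the topology of \emph{locally} uniform convergence. It is completely metrizable and has a countable base $\{V_j\}$. By Lemma~\ref{l.open} and Corollary~\ref{c.dense}, the sets $U_k=\cI_{1/k}(\bar B_k(0))$ are open and dense in $Z$, and their intersection is $\cI(\R^n)$.

The restriction map $T:Z\to\Sh(K)$ is continuous. It is onto by Kirszbraun's theorem, and it is open by Lemma~\ref{l.stable}, because every neighbourhood of $F$ in $Z$ contains a uniform neighbourhood of $F$. Hence $T(V_j\cap U_k)$ is open, and dense in $T(V_j)$. The sets
\[
T(V_j)\setminus T(V_j\cap U_k)
\]
are thus nowhere dense, and the typical $f\in\Sh(K)$ lies in none of them.

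For such an $f$, every $V_j$ which meets the fibre $T^{-1}(f)$ also meets $T^{-1}(f)\cap U_k$. So each $U_k$ cuts out a dense open subset of this nonempty closed fibre. By Baire's theorem the fibre contains an element of $\bigcap_kU_k=\cI(\R^n)$.
\end{proof}

\section{Isometric maps of Riemannian manifolds}\label{s.manifold}

Following \cite[\S 8]{KSS}, we freeze the metric on small cells and apply Theorem~\ref{t.extension} on a bounded number of families of disjoint cells. We shall use the fact that two Lipschitz curves in $\R^n$ have the same derivative almost everywhere on the set where they agree.

\begin{proof}[Proof of Theorem~\ref{t.manifold}]
Let $S$ be a compact subset of the domain of a chart whose image $H$ is $\R^n$ or a closed half-space, and identify this domain with $H$. The interiors of countably many such sets $S$ cover $M$. By \eqref{e.local} and Lemma~\ref{l.open}, it suffices to show that each $\cI_\eps(S)$ is dense. Fix $f\in\Sh(M)$, $\eta>0$ and a compact neighbourhood $S'\subset H$ of $S$.

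\medskip
\noindent{\bf Step 1: contraction.}
Choose $R\ge\max_{S'}|f|$, and then $L\in(0,1)$ with $1-L<\eps$ and $(1-L)R\le\eta$. Composing $f$ with the radial map with profile $r-(1-L)\min\{r,R\}$ gives a short map $f_0$ with $|f_0-f|\le\eta$ on $M$ and $f_0=Lf$ on $S'$. Put
\[
q=L^{-1/(n+1)}>1,\qquad L_k=Lq^k,
\]
so that $L_0=L$ and $L_{n+1}=1$.

\medskip
\noindent{\bf Step 2: shifted grids.}
For $s>0$ and $k=1,\dots,n+1$, let $\cQ_k$ be the finite family of those cells
\[
Q=H\cap s\Big(z+\tfrac{k}{n+1}(1,\dots,1)+(0,1)^n\Big),\qquad z\in\Z^n,
\]
which meet $S$. The cells of one family are disjoint, convex and open in $H$. Together the families cover $S$, since each of the $n$ coordinates of a point puts it on a wall of at most one of the $n+1$ grids.

Fix $s$ so small that every cell has $\bar Q\subset S'$ and admits a constant Euclidean norm $\|\cdot\|_Q$ with
\begin{equation}\label{e.frozen}
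|v|_{g(x)}<\|v\|_Q\le q\,|v|_{g(x)}\qquad\text{for all }x\in\bar Q,\ v\ne0.
\end{equation}
By uniform continuity of $g$ on $S'$, one can take $\sqrt q\,|\cdot|_{g(x_Q)}$ with any $x_Q\in Q$.

\medskip
\noindent{\bf Step 3: iteration.}
We construct locally Lipschitz maps $f_1,\dots,f_{n+1}:M\to\R^n$, equal to $f_0$ outside $S'$ and with $|f_k-f_{k-1}|\le\eta$, such that for every Lipschitz curve $\gamma$ in $M$ and almost every $t$,
\begin{align}
|(f_k\circ\gamma)'(t)|&\le L_k\,|\gamma'(t)|_g&&\text{if }\gamma(t)\in S',\label{e.upper}\\
|(f_k\circ\gamma)'(t)|&\ge L\,|\gamma'(t)|_g&&\text{if $\gamma(t)$ is in a cell of }\cQ_1\cup\dots\cup\cQ_k.\label{e.lower}
\end{align}
For $k=0$, \eqref{e.upper} holds because $f_0=Lf$ on $S'$, and \eqref{e.lower} is vacuous.

Suppose that $f_{k-1}$ is given, and let $Q\in\cQ_k$. Let $E$ be $\R^n$ with the Euclidean norm $L_{k-1}\|\cdot\|_Q$, and put $K=\bar Q\setminus Q$. Integrating \eqref{e.upper} along segments and using \eqref{e.frozen}, we see that $f_{k-1}$ strictly decreases the $E$-distance between any two distinct points of $\bar Q$. Hence, with $E$ as the source space, $C(f_{k-1}|_K,K)=K$, and $f_{k-1}|_{\bar Q}$ has a short extension to $E$. We approximate this extension using Theorem~\ref{t.extension} and Baire's theorem. The result is a short map $h_Q:E\to\R^n$ which equals $f_{k-1}$ on $K$, is within $\eta$ of $f_{k-1}$ on $\bar Q$, and is isometric on $Q\subset E$.

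Set $f_k=h_Q$ on each $Q\in\cQ_k$, and $f_k=f_{k-1}$ elsewhere. This map is locally Lipschitz, since each $h_Q-f_{k-1}$ is Lipschitz on $\bar Q$ and vanishes on the boundary of $Q$ in $H$. For almost every $t$ with $\gamma(t)\in Q\in\cQ_k$ we have
\[
|(f_k\circ\gamma)'(t)|=L_{k-1}\|\gamma'(t)\|_Q,
\]
which by \eqref{e.frozen} lies between $L|\gamma'(t)|_g$ and $L_k|\gamma'(t)|_g$. For almost every other $t$ we have $(f_k\circ\gamma)'(t)=(f_{k-1}\circ\gamma)'(t)$. This proves \eqref{e.upper} and \eqref{e.lower}.

\medskip
The map $F=f_{n+1}$ is within $(n+2)\eta$ of $f$. By \eqref{e.upper}, and because $F=f_0$ outside $S'$, it increases the length of no curve, so it is short. By \eqref{e.lower}, every $1$-Lipschitz $\gamma:[0,1]\to S$ satisfies
\[
\ell(F\circ\gamma)\ge L\,\ell(\gamma)\ge\ell(\gamma)-(1-L)>d(\gamma(0),\gamma(1))-\eps.
\]
Thus $F\in\cI_\eps(S)$, and $\eta$ was arbitrary.
\end{proof}

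\end{document}
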